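\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{cl}[thm]{COROLLARY}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\re}{\mathop{\rm Re}}

\begin{document}

\title{\bf A Necessary and Sufficient Condition for Ground States in Non-relativistic Quantum Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Electrons coupled to the quantized radiation field might fail to have a ground state because they escape to infinity, or because soft photons accumulate. We prove that escape is the only obstruction. For all values of the fine-structure constant, the cutoff and the $g$-factor, and for a general many-body potential, a ground state exists \emph{if and only if} some minimizing sequence keeps the electrons in a bounded region with a probability that does not tend to zero. Neither the binding condition of Griesemer, Lieb and Loss nor any spatial decay is assumed. We then show that the binding condition is not necessary in the presence of an inverse-square barrier, but that it is necessary for one spinless electron in a short-range potential.
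\end{abstract}

\section{INTRODUCTION}

An atom in its lowest state is surrounded by a cloud of photons. Since photons are massless, no energy gap prevents this cloud from containing infinitely many of them. In Nelson's scalar model this really happens, and the ground state is lost even when the particle is confined \cite{LMS}. In quantum electrodynamics the usual remedy is to show that the electrons are so well localized that long waves hardly notice them. Here we show that gauge invariance controls the soft photons without any such estimate.

Bach, Fr\"ohlich and Sigal \cite{BFS} proved that the standard model has a ground state at small coupling. Griesemer, Lieb and Loss \cite{GLL} removed all restrictions on the parameters, assuming the \emph{binding condition}
\begin{equation}\label{binding}
E^V(N)<E^V(N')+E^0(N-N')\qquad\text{for all } N'<N .
\end{equation}
Here $E^V(N)$ and $E^0(N)$ are the lowest energies of $N$ electrons with and without the external potential. Condition (\ref{binding}) was verified for two electrons by Barbaroux, Chen and Vugalter \cite{BCV}, and for all atoms, molecules and positive ions by Lieb and Loss \cite{LL}. Griesemer \cite{G} identified the minimum of its right side with the least energy of states that live at infinity.

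In \cite{GLL} the strict inequality (\ref{binding}) does two jobs. It keeps the electrons from escaping, and it gives exponential decay, which is then used to bound the number of soft photons. That bound deteriorates as the binding energy tends to zero. For Schr\"odinger operators, however, strict binding is not needed. A repulsive tail can hold a ground state exactly at the threshold \cite{BFLS,GG,HJL}, and such a state may decay very slowly.

Our main result, Theorem \ref{main}, replaces (\ref{binding}) by a condition that is both necessary and sufficient. A ground state exists precisely when some minimizing sequence does not lose its electrons completely. Equivalently, a weak attractive well must lower the energy to first order in its depth, as in Simon's criterion for threshold eigenvalues \cite{Si}. Theorem \ref{limits} adds that \emph{every} minimizing sequence has a subsequence that looks, locally and apart from the softest photons, like a mixture of true ground states.

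We also examine the status of (\ref{binding}), which is described in \cite{GLL} as physically necessary. In general it is not necessary. Theorem \ref{barrier} replaces the energy gap by a barrier $c/|X|^2$ with $c>1$, and this yields ground states with zero binding energy at every coupling. On the other hand, Theorem \ref{converse} shows that (\ref{binding}) is necessary, at every coupling, for one spinless electron in a bounded potential that vanishes at infinity and has an integrable positive part. For these potentials the theorem of \cite{GLL} becomes an equivalence.

The main tool is an operator inequality for the photons of frequency about $\kappa$. On a cube of side $\kappa^{-1/2}$ their vector potential is almost constant, and hence almost a pure gauge. Confining the electrons to such cubes costs an energy of order $\kappa$, no more than a single photon. Hence these photons can lower the energy only by $O(\kappa^2)$. Local gauge transformations on cells are a familiar device for classical magnetic fields \cite{AS,CP}. Because the inequality holds in every state, we need neither a photon mass nor a localization of the photons in space.

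Two recent papers are close to this part of our work. Hasler and Siebert \cite{HS} construct a ground state for a free electron of total momentum zero, using the minimality of the energy at that momentum in place of spatial decay. Csirik, Laestadius, Penz and Tellgren \cite{CLPT} study spinless electrons with prescribed density and current. By removing soft photons they show that the energy has a minimizer among mixed states, and they prove that such minimizers contain $O(\kappa)$ photons of frequency below $\kappa$. We too remove soft photons and pass to mixed states, and our photon number bound has the same order. In their setting, the sufficiency of our condition can presumably also be deduced from their theorem by concentration-compactness. What we add is the operator inequality, with spin and for general many-body potentials, and Theorems \ref{main}--\ref{converse} on the unconstrained problem.

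Section \ref{sec:def} contains the definitions and the theorems. The infrared inequality is proved in Section \ref{sec:ir}. Section \ref{sec:remove} estimates the cost of discarding photons, and Section \ref{sec:proof} proves Theorems \ref{main} and \ref{limits}. Ground states without binding are constructed in Section \ref{sec:without}. The necessity of binding is proved in Section \ref{sec:nec}, with the help of a path integral estimate given in the Appendix.

\section{DEFINITIONS AND MAIN THEOREMS}\label{sec:def}

The Hilbert space is $\HH=\bigwedge^N L^2(\R^3;\C^2)\otimes\FF$, where $\FF$ is the Fock space over $\hh=L^2(\R^3\times\{1,2\})$, with vacuum $\Omega$. Nothing changes for bosons, for distinguishable particles, or for particles without spin. With $X=(x_1,\dots,x_N)$, the Hamiltonian is
\begin{equation}\label{ham}
H=\sum_{j=1}^N\Big\{(p_j+A(x_j))^2+\frac g2\,\sigma_j\cdot B(x_j)\Big\}+W(X)+H_f .
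\end{equation}
Here $g\in\R$ and $H_f=d\Gamma(\omega)$, with $\omega(k)=\sqrt{k^2+m^2}$ and $m\ge0$. The case of interest is $m=0$. Writing $\varphi(u)=a(u)+a^*(u)$, the fields are $A(x)=\varphi(G_x)$ and $B(x)=\varphi(G'_x)$, where
$$
G_x(k,\lambda)=f(k)\,\eps_\lambda(k)\,e^{-ik\cdot x},\qquad G'_x=-ik\wedge G_x ,
$$
and $\eps_1,\eps_2$ are real orthonormal polarization vectors perpendicular to $k$. The form factor $f$ is any real, even function with
$$
\int\big(|k|^{-1}+|k|^2\big)f(k)^2\,dk<\infty .
$$
The model of \cite{GLL} corresponds to
\begin{equation}\label{standard}
f(k)=\sqrt\alpha\,|k|^{-1/2}\,\one(|k|<\Lambda),
\end{equation}
with arbitrary $\alpha$ and $\Lambda$.

The potential $W$ is real, locally integrable and symmetric in the particle labels. We assume only that for every $\eps>0$
\begin{equation}\label{formbound}
W_-\le\eps\, p^2+C_\eps,\qquad p^2=\textstyle\sum_jp_j^2 .
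\end{equation}
Nothing else is required at infinity.

We define $H$ by its quadratic form $h$ on the space $\DD$ of vectors for which
$$
\|\Psi\|_+^2=(\Psi,(1+p^2+W_++H_f)\Psi)
$$
is finite. For any positive function $\nu$ one has the standard bounds
\begin{equation}\label{abound}
\|a(u)\Psi\|\le\|\nu^{-1/2}u\|\,\|d\Gamma(\nu)^{1/2}\Psi\|,\qquad
\|a^*(u)\Psi\|^2=\|a(u)\Psi\|^2+\|u\|^2\|\Psi\|^2 .
\end{equation}
They give $\sum_j(p_j+A(x_j))^2+\frac14H_f\ge\delta p^2-C$ for some $\delta>0$, and they bound the spin terms by $\frac14H_f+C$. Together with (\ref{formbound}) this yields
\begin{equation}\label{coercive}
C_1^{-1}\|\Psi\|_+^2\le h(\Psi)+C_2\|\Psi\|^2\le C_3\|\Psi\|_+^2 .
\end{equation}
Thus $h$ is closed. The constants in (\ref{coercive}) remain valid if $f$ is set to zero on part of its support.

We write
$$
E=\inf{\rm spec}\,H,\qquad q(\Psi)=h(\Psi)-E\|\Psi\|^2\ge0,\qquad E[w]=\inf{\rm spec}\,(H-w).
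$$
A \emph{ground state} is a nonzero vector in the kernel of $H-E$, and $P$ is the projection onto this kernel. A \emph{minimizing sequence} is a sequence of unit vectors with $q(\Psi_n)\to0$. The characteristic function of $\{|X|\le R\}$ is denoted by $\one_R$. For $N=1$ we write $H^0$ and $E^0$ for $H$ and $E$ when $W=0$.

\begin{thm}[Existence of a ground state]\label{main}
The following are equivalent.
\begin{enumerate}
\item[(i)] $H$ has a ground state.
\item[(ii)] There are a minimizing sequence $\Psi_n$ and a radius $R$ such that $\|\one_R\Psi_n\|$ does not tend to zero.
\item[(iii)] There are $R$ and $c>0$ such that $E[\lambda\one_R]\le E-c\lambda$ for all $\lambda>0$.
\end{enumerate}
Moreover, $\one_RP$ is compact for every $R$. For every bounded symmetric function $w(X)\ge0$ that vanishes at infinity,
\begin{equation}\label{slope}
\lim_{\lambda\downarrow0}\frac{E-E[\lambda w]}{\lambda}=\|w^{1/2}P\|^2 .
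\end{equation}
\end{thm}

\begin{thm}[Limits of minimizing sequences]\label{limits}
For every minimizing sequence there are a subsequence $\Psi_n$ and an operator $\rho\ge0$, with $\Tr\rho\le1$ and $\rho=P\rho P$, such that
$$
\lim_{n\to\infty}(\Psi_n,\one_RO\one_R\Psi_n)=\Tr\rho\,\one_RO\one_R .
$$
This holds for every $R$ and every bounded operator $O$ that, for some $\tau>0$, acts trivially on the photons with $|k|\le\tau$.
\end{thm}

\begin{thm}[Inverse-square barrier]\label{barrier}
Assume that there are $R>0$ and $c>1$ such that
\begin{equation}\label{hardy}
q(\Psi)\ge c\,\big\||X|^{-1}\Psi\big\|^2\qquad\text{for all }\Psi\in\DD\text{ with }\one_R\Psi=0 .
\end{equation}
Then $H$ has a ground state if and only if, for some $r$, one has $E[\lambda\one_r]<E$ for all $\lambda>0$. The space of ground states is finite dimensional.
\end{thm}

\begin{thm}[Necessity of binding]\label{converse}
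Consider one spinless electron, with $m=0$ and the form factor (\ref{standard}), for any $\alpha$ and $\Lambda$. Let $W$ be bounded and vanish at infinity, and let $W_+\in L^1(\R^3)$. Then $H$ has a ground state if and only if $E<E^0$. In particular, $H^0$ has no ground state.
\end{thm}

{\it Remark:} The number $1$ in Theorem \ref{barrier} cannot be lowered in a statement that covers all couplings, since the theorem fails for $c=1$ and $f=0$ (Section \ref{sec:without}). For fixed $\alpha>0$ one expects the best constant to involve the renormalized mass. We do not determine it. Nor do we prove Theorem \ref{converse} with spin, or for repulsive tails between $|x|^{-3}$ and $|x|^{-2}$.

\medskip
We shall often use the identity
\begin{equation}\label{ims}
q(F\Psi)=\re q(F^2\Psi,\Psi)+\big\||\nabla F|\Psi\big\|^2 ,
\end{equation}
valid for real, bounded, symmetric Lipschitz functions $F(X)$. Summing it over a quadratic partition of unity gives the IMS formula. In particular, let $\theta_L^2+\bar\theta_L^2=1$ be a smooth radial partition at scale $L$, with $\theta_L=1$ for $|X|\le L/2$ and $\theta_L=0$ for $|X|\ge L$. Then
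\begin{equation}\label{ims2}
q(\theta_L\Psi)+q(\bar\theta_L\Psi)\le q(\Psi)+CL^{-2}\|\Psi\|^2 .
\end{equation}

Let us see how Theorem \ref{main} contains the earlier result. Put
$$
\Sigma=\lim_{R\to\infty}\inf\{h(\Psi):\|\Psi\|=1,\ \one_R\Psi=0\}.
$$
If $E<\Sigma$, then (\ref{ims2}) gives $\limsup_n\|\bar\theta_L\Psi_n\|^2=O(L^{-2})$ for every minimizing sequence, so (ii) holds. For one- and two-body potentials in $L^2_{\rm loc}$ that vanish at infinity, $E<\Sigma$ is exactly (\ref{binding}), by \cite{G}. For the general potentials of \cite{GLL}, Theorem 5.3 and Lemma 6.2 of that paper derive (ii) from (\ref{binding}).

\section{AN INFRARED INEQUALITY}\label{sec:ir}

In this section the constants depend only on $N$, $g$, $f$, the numbers $C_\eps$ in (\ref{formbound}), and an upper bound for $E$. They do not depend on any binding energy. Inequalities between operators are meant as forms on $\DD$.

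\begin{thm}[Energy of a shell of photons]\label{shell}
There are $\kappa_0\in(0,1]$ and $C$ with the following property. Let $0<\kappa\le\kappa_0$, and put
$$
S=\{\kappa/2<|k|\le\kappa\},\qquad H_S=d\Gamma(\omega\one_S),\qquad\mu=\int_S\frac{f(k)^2}{|k|}\,dk .
$$
Then
\begin{equation}\label{shellineq}
H_S\le2(H-E)+C\kappa\mu .
\end{equation}
\end{thm}

\begin{proof}
We may assume $\mu>0$, since otherwise the photons in $S$ do not interact.

{\bf Step 1.} We split off the shell. Write $\HH=\HH'\otimes\FF_S$, where $\FF_S$ is the Fock space of the modes in $S$. Correspondingly, write $A=A'+A_S$ and $B=B'+B_S$. Let $h'$ be the form (\ref{ham}) with the modes in $S$ omitted, let $E'$ be its infimum, and put
$$
q'(\Psi)=h'(\Psi)-E'\|\Psi\|^2\ge0,\qquad\pi_j=p_j+A'(x_j).
$$
We use $q'$ on $\HH'$ and also on $\HH$, where it acts trivially on $\FF_S$. Evaluating $h'$ on an approximate minimizer of $h$ and using (\ref{coercive}), we find $E'\le C$. Hence (\ref{coercive}) for $h'$ gives
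\begin{equation}\label{pibound}
\sum_j\|\pi_j\Psi\|^2\le C\big(q'(\Psi)+\|\Psi\|^2\big).
\end{equation}
Expanding the squares in (\ref{ham}), we have
\begin{equation}\label{split}
h(\Psi)=E'\|\Psi\|^2+q'(\Psi)+\|H_S^{1/2}\Psi\|^2+l(\Psi)+\sum_j\|A_S(x_j)\Psi\|^2 ,
\end{equation}
where
$$
l(\Psi)=2\re\sum_j(\pi_j\Psi,A_S(x_j)\Psi)+\frac g2\sum_j(\Psi,\sigma_j\cdot B_S(x_j)\Psi).
$$
Trial vectors in which $\FF_S$ is in its vacuum give
\begin{equation}\label{Eprime}
E\le E'+2N\kappa\mu .
\end{equation}

Put $n(\Psi)=\|(H_S+\kappa)^{1/2}\Psi\|^2$. For $u$ supported in $S$, (\ref{abound}) implies that $\|\varphi(u)\Psi\|^2\le4\||k|^{-1/2}u\|^2\,n(\Psi)$. Therefore, for all $x$ and $z$,
\begin{equation}\label{fields}
\begin{gathered}
\|A_S(x)\Psi\|^2\le8\mu\,n(\Psi),\qquad\|B_S(x)\Psi\|^2\le8\kappa^2\mu\,n(\Psi),\\
\|(A_S(x)-A_S(z))\Psi\|^2\le8\kappa^2|x-z|^2\mu\,n(\Psi).
\end{gathered}
\end{equation}
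These are bounds in Fock space, so they may be applied for each $X$ separately. The aim of the next two steps is to prove
\begin{equation}\label{linear}
|l(\Psi)|\le C\mu^{1/2}\big(q'(\Psi)+n(\Psi)\big).
\end{equation}

{\bf Step 2.} We confine the electrons to cubes of side $\ell=\kappa^{-1/2}$, in a way that respects the Pauli principle. Let $M=3N+1$. Choose a smooth function $0\le u\le1$ of period one, with $u(t)=0$ if ${\rm dist}(t,{\mathbb Z})\le1/(4M)$ and $u(t)=1$ if ${\rm dist}(t,{\mathbb Z})\ge1/(2M)$. For $\nu=0,\dots,M-1$ set
$$
u_\nu(X)=\prod_t u\big(t/\ell-\nu/M\big),\qquad\chi_\nu=u_\nu\Big(\sum_{\nu'}u_{\nu'}^2\Big)^{-1/2},
$$
where $t$ runs over the $3N$ coordinates of $X$. A given coordinate produces a factor different from $1$ for at most one $\nu$. Since $M>3N$, at every $X$ some $u_\nu$ equals $1$. Thus the $\chi_\nu$ are smooth and symmetric, $\sum\chi_\nu^2=1$, and $\sum|\nabla\chi_\nu|^2\le C\kappa$.

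Because $\sum\chi_\nu\nabla\chi_\nu=0$, we have $l(\Psi)=\sum l(\chi_\nu\Psi)$. We also have $n(\Psi)=\sum n(\chi_\nu\Psi)$, and the IMS formula gives
$$
\sum_\nu q'(\chi_\nu\Psi)\le q'(\Psi)+C\kappa\|\Psi\|^2\le q'(\Psi)+Cn(\Psi).
$$
It therefore suffices to prove (\ref{linear}) for $\Psi$ supported in the support of one $\chi_\nu$. By density we may also take $\Psi$ to have compact support in $X$. All the electrons then keep a positive distance from the walls of a fixed grid of cubes of side $\ell$, and only finitely many cubes are occupied. Let $z(x)$ be the center of the cube containing $x$.

{\bf Step 3.} We now use gauge invariance. Since $f$ is even and $S=-S$, the inner products of the components of $\one_SG_x$ and $\one_SG_y$ are real. Hence the components of $A_S(z)$, at the finitely many centers $z$, are commuting self-adjoint operators. By the spectral theorem we may realize $\FF_S$ as a space $L^2(d\xi)$ on which $A_S(z)$ is multiplication by a real vector $b_\xi(z)$. Then $\Psi$ is an $\HH'$-valued function $\Psi_\xi$, and $q'(\Psi)=\int q'(\Psi_\xi)\,d\xi$.

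For fixed $\xi$, the function
$$
\gamma(X)=\sum_jx_j\cdot b_\xi(z(x_j))
$$
is symmetric, and it is smooth near the support of $\Psi_\xi$. So $e^{is\gamma}\Psi_\xi$ is an admissible trial vector for every real $s$, and
$$
0\le q'(e^{is\gamma}\Psi_\xi)=q'(\Psi_\xi)+2s\re\sum_j\big(\pi_j\Psi_\xi,b_\xi(z(x_j))\Psi_\xi\big)+s^2\sum_j\|b_\xi(z(x_j))\Psi_\xi\|^2 .
$$
We integrate over $\xi$, take $s=\pm\mu^{-1/2}$, and use (\ref{fields}). This gives
$$
\Big|2\re\sum_j\big(\pi_j\Psi,A_S(z(x_j))\Psi\big)\Big|\le\mu^{1/2}\big(q'(\Psi)+8Nn(\Psi)\big).
$$
By (\ref{pibound}) and (\ref{fields}), replacing $z(x_j)$ by $x_j$ changes the left side by at most
$$
C\big(q'(\Psi)+\|\Psi\|^2\big)^{1/2}\,\kappa\ell\,\mu^{1/2}n(\Psi)^{1/2}\le C\mu^{1/2}\big(q'(\Psi)+n(\Psi)\big).
$$
Here we used $\kappa\ell=\kappa^{1/2}\le1$ and $\kappa\|\Psi\|^2\le n(\Psi)$. The spin term is bounded by $C\kappa\mu^{1/2}\|\Psi\|\,n(\Psi)^{1/2}\le C\mu^{1/2}n(\Psi)$. This proves (\ref{linear}).

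{\bf Step 4.} We improve (\ref{linear}) by using that $l$ changes the number of photons in $S$. Put
$$
e(\Psi)=q'(\Psi)+\|H_S^{1/2}\Psi\|^2,\qquad d(\Psi)=e(\Psi)+\kappa\|\Psi\|^2=q'(\Psi)+n(\Psi).
$$
Write $\Psi=\Psi_0+\Psi_1$, where $\Psi_0$ is the component in which $\FF_S$ is in its vacuum. Then $l(\Psi_0)=0$, so in terms of the associated Hermitian form $l(\Psi)=\re l(\Psi_1,\Psi_1+2\Psi_0)$. By (\ref{linear}) and polarization,
$$
|l(\Psi)|\le C\mu^{1/2}\,d(\Psi_1)^{1/2}\,d(\Psi_1+2\Psi_0)^{1/2}.
$$
The forms $d$ and $e$ have no cross terms between $\Psi_0$ and $\Psi_1$, and $H_S\ge\kappa/2$ on $\Psi_1$. Hence $d(\Psi_1)\le3e(\Psi)$ and $d(\Psi_1+2\Psi_0)\le4d(\Psi)$. It follows that
$$
|l(\Psi)|\le\tfrac14e(\Psi)+C\mu\big(e(\Psi)+\kappa\|\Psi\|^2\big).
$$
Since $f^2/|k|$ is integrable, we can choose $\kappa_0$ so small that $C\mu\le\frac14$. Then (\ref{split}) and (\ref{Eprime}) give $q(\Psi)\ge\frac12e(\Psi)-C\kappa\mu\|\Psi\|^2$, which implies (\ref{shellineq}).
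\end{proof}

Let $\NN(D)=d\Gamma(\one_D)$ be the number of photons with momentum in $D$. We have $\NN(S)\le2H_S/\kappa$. Summing (\ref{shellineq}) over dyadic shells gives the following.

\begin{cl}[Photon number bound]\label{number}
If $\tau\le\kappa_0$ and $\tau'=2^{-r}\tau$ for an integer $r\ge1$, then
\begin{equation}\label{numberineq}
\NN(\tau'<|k|\le\tau)\le\frac4{\tau'}(H-E)+C\int_{|k|\le\tau}\frac{f(k)^2}{|k|}\,dk .
\end{equation}
In particular, every normalized ground state $\Phi$ satisfies
$$
(\Phi,\NN(|k|\le\tau)\Phi)\le C\int_{|k|\le\tau}\frac{f(k)^2}{|k|}\,dk .
$$
\end{cl}

\section{DISCARDING PHOTONS}\label{sec:remove}

Let $Q$ be an orthogonal projection in $\hh$, so that $\FF=\FF((1-Q)\hh)\otimes\FF(Q\hh)$. Choose an orthonormal basis $e_i$ of the second factor, and let $M_i=1\otimes|\Omega\rangle\langle e_i|$. Then $\sum M_i^*M_i=1$. The density matrix $\sum_i|M_i\Psi\rangle\langle M_i\Psi|$ is obtained from $\Psi$ by discarding the photons in $Q\hh$.

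\begin{lm}[Cost of discarding photons]\label{discard}
Let $0<\eta\le\frac12$ and $0<L\le\infty$. Assume that $Q$ commutes with a function $\tilde\omega$ satisfying $|\tilde\omega-\omega|\le\eta\omega$. Assume also that for $|x|\le L$ every component $u$ of $G_x$ and $G'_x$ satisfies
$$
\|Qu\|+\|\tilde\omega^{-1/2}Qu\|\le\eta .
$$
Then, for all $\Psi\in\DD$ supported in $|X|\le L$,
$$
\sum_iq(M_i\Psi)+(\Psi,d\Gamma(\tilde\omega Q)\Psi)\le q(\Psi)+C\eta\|\Psi\|_+^2 .
$$
\end{lm}

\begin{proof}
Let $\tilde h$ be the form obtained from $h$ by replacing $G_x$, $G'_x$ and $\omega$ by $(1-Q)G_x$, $(1-Q)G'_x$ and $\tilde\omega$. By (\ref{abound}), $|h-\tilde h|\le C\eta\|\cdot\|_+^2$ on vectors supported in $|X|\le L$. This applies to $\Psi$ and to each $M_i\Psi$.

The form $\tilde h$ acts on $\FF(Q\hh)$ only through the free term $d\Gamma(\tilde\omega Q)$. Therefore
$$
\tilde h(\Psi)=\sum_i\tilde h(M_i\Psi)+(\Psi,d\Gamma(\tilde\omega Q)\Psi).
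$$
The same identity holds for the form $\|\cdot\|_+^2$ with $\tilde\omega$ in place of $\omega$, and it shows that $\sum_i\|M_i\Psi\|_+^2\le3\|\Psi\|_+^2$. Since $\sum_i\|M_i\Psi\|^2=\|\Psi\|^2$, the lemma follows.
\end{proof}

Next we show that, when the electrons are in a bounded region, the photons above a fixed frequency essentially occupy finitely many modes. The discretization of momentum space used here goes back to Glimm and Jaffe \cite{GJ}.

\begin{lm}[Finitely many modes suffice]\label{modes}
Given $R,\tau,\eps>0$, there is a projection $\Pi\le\one(|k|>\tau)$ of finite rank such that $Q=\one(|k|>\tau)-\Pi$ satisfies
$$
\one_R\,d\Gamma(Q)\le\frac2\tau(H-E)+\eps .
$$
\end{lm}

\begin{proof}
Fix $L\ge\max\{2R,1\}$ and $0<\eta\le\frac12$. For an integer $r>\tau$, cut the region $\{\tau<|k|\le r\}$ into finitely many pieces by the grid of mesh $2^{-r}$. Let $\Pi$ project onto the functions that vanish outside this region and are constant in $k$ on each piece. Let $\tilde\omega$ equal the infimum of $\omega$ on each piece, and equal $\omega$ elsewhere. Then $Q$ commutes with $\tilde\omega$, and $\tilde\omega Q\ge\tau Q$.

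As $r\to\infty$, $Q$ tends to zero strongly and $\tilde\omega/\omega$ tends to $1$ uniformly. The components of $G_x$ and $G'_x$ with $|x|\le L$ form a compact subset of $\hh$. Hence the hypotheses of Lemma \ref{discard} hold for large $r$. We apply that lemma to $\theta_L\Psi$, drop the nonnegative terms $q(M_i\theta_L\Psi)$, and use (\ref{coercive}) and (\ref{ims2}):
$$
\tau\,(\Psi,\one_Rd\Gamma(Q)\Psi)\le q(\theta_L\Psi)+C\eta\|\theta_L\Psi\|_+^2\le(1+C\eta)q(\Psi)+C(L^{-2}+\eta)\|\Psi\|^2 .
$$
It remains to take $L$ large and $\eta$ small.
\end{proof}

\section{PROOF OF THEOREMS \ref{main} AND \ref{limits}}\label{sec:proof}

For a density matrix $\rho=\sum|\psi_i\rangle\langle\psi_i|$ we write $\Tr\rho(H-E)=\sum q(\psi_i)$, and similarly for other nonnegative forms.

\begin{lm}[Compactness]\label{compact}
Let $\rho_n$ be density matrices with
\begin{equation}\label{hyp}
\Tr\rho_n(H-E)\to0,\qquad\lim_{\tau\to0}\limsup_{n\to\infty}\Tr\rho_n\,\NN(|k|\le\tau)=0 .
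\end{equation}
Assume that $\Tr\rho_nY\to\Tr\rho Y$ for all compact operators $Y$. Then $\rho=P\rho P$, and
$$
\Tr\rho_n\one_RO\one_R\to\Tr\rho\,\one_RO\one_R
$$
for all $R$ and all bounded $O$.
\end{lm}

\begin{proof}
A bounded operator $O\ge0$ is an increasing strong limit of nonnegative operators of finite rank. Therefore
\begin{equation}\label{fatou}
\Tr\rho\,O\le\liminf_n\Tr\rho_nO .
\end{equation}
For $O=\one(H>E+\delta)\le(H-E)/\delta$ the right side vanishes. Letting $\delta\to0$ we get $\Tr\rho(1-P)=0$, that is, $\rho=P\rho P$.

Fix $R$ and $\eps>0$. Choose $\tau$ so that the $\limsup$ in (\ref{hyp}) is at most $\eps$, and take $\Pi$ and $Q$ from Lemma \ref{modes}. Let $\widehat\Pi$ be the projection in $\FF$ onto the states with at most $r$ photons, all of them in $\Pi\hh$. It has finite rank, and $1-\widehat\Pi\le d\Gamma(1-\Pi)+d\Gamma(\Pi)/r$. Hence
$$
\one_R(1-\widehat\Pi)\le\NN(|k|\le\tau)+\one_Rd\Gamma(Q)+\frac{H_f}{\tau r}.
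$$
The operator $Y=\one_R\one(p^2\le t)\otimes\widehat\Pi$ is compact. Its defect $Z=\one_R-Y$ satisfies
$$
Z^*Z\le2\,\one_R(1-\widehat\Pi)+2p^2/t .
$$
By (\ref{coercive}), $\Tr\rho_n(p^2+H_f)$ is bounded for large $n$. So for large $r$ and $t$ we have $\limsup_n\Tr\rho_nZ^*Z\le5\eps$, and then $\Tr\rho Z^*Z\le5\eps$ by (\ref{fatou}).

Now $\one_RO\one_R-Y^*OY=Z^*O\one_R+Y^*OZ$. By the Schwarz inequality, the expectation of this operator is at most $C\|O\|\sqrt\eps$ in modulus, both in $\rho$ and in $\rho_n$ for large $n$. Since $Y^*OY$ is compact and $\eps$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limits}]
Choose numbers $\tau_n\to0$ of the form $2^{-r}\kappa_0$, decreasing so slowly that $q(\Psi_n)/\tau_n\to0$. Let $\rho_n$ be obtained from $\Psi_n$ by discarding the photons with $|k|\le\tau_n$.

Lemma \ref{discard} applies with $Q=\one(|k|\le\tau_n)$, $\tilde\omega=\omega$, $L=\infty$, and numbers $\eta_n\to0$. It gives $\Tr\rho_n(H-E)\to0$. For fixed $\tau=2^{-r}\kappa_0$ and large $n$, (\ref{numberineq}) gives
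$$
\Tr\rho_n\,\NN(|k|\le\tau)=(\Psi_n,\NN(\tau_n<|k|\le\tau)\Psi_n)\le\frac{4q(\Psi_n)}{\tau_n}+C\int_{|k|\le\tau}\frac{f^2}{|k|}\,dk .
$$
Thus (\ref{hyp}) holds.

The trace class is the dual of the separable space of compact operators. Hence a subsequence of $\rho_n$ has a weak$^*$ limit $\rho\ge0$ with $\Tr\rho\le1$, and Lemma \ref{compact} applies. If $O$ acts trivially on the photons with $|k|\le\tau$, then $\one_RO\one_R$ has the same expectation in $\Psi_n$ and in $\rho_n$ as soon as $\tau_n\le\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Using a ground state as a trial vector shows that (i) implies (iii).

Assume (iii), and choose unit vectors with $h(\Psi_\lambda)-\lambda\|\one_R\Psi_\lambda\|^2\le E-c\lambda/2$. Then $q(\Psi_\lambda)\le\lambda$ and $\|\one_R\Psi_\lambda\|^2\ge c/2$, which gives (ii).

Assume (ii), and pass to a subsequence on which $\|\one_R\Psi_n\|$ is bounded away from zero. Theorem \ref{limits} with $O=1$ gives $\rho\ne0$. Hence $P\ne0$, which is (i).

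Next, let $\Phi_n$ be normalized ground states tending weakly to zero. By Corollary \ref{number}, Lemma \ref{compact} applies to $\rho_n=|\Phi_n\rangle\langle\Phi_n|$, with $\rho=0$. So $\|\one_R\Phi_n\|\to0$, and $\one_RP$ is compact.

Finally we prove (\ref{slope}). The variational principle gives $E-E[\lambda w]\ge\lambda\|w^{1/2}P\|^2$. For the converse, let $\lambda_n\downarrow0$ and choose unit vectors with
$$
h(\Psi_n)-\lambda_n(\Psi_n,w\Psi_n)\le E[\lambda_nw]+\lambda_n^2 .
$$
They form a minimizing sequence for $H$, and
$$
\frac{E-E[\lambda_nw]}{\lambda_n}\le(\Psi_n,w\Psi_n)+\lambda_n .
$$
Since $w$ vanishes at infinity, Theorem \ref{limits} shows that along a subsequence the right side tends to $\Tr\rho w$. Because $\rho=P\rho P$ and $\Tr\rho\le1$, this is at most $\|w^{1/2}P\|^2$.
\end{proof}

\section{GROUND STATES WITHOUT BINDING}\label{sec:without}

As for Schr\"odinger operators \cite{BFLS,HJL}, we approach the threshold from the binding side. Thanks to Theorem \ref{main}, we only need a lower bound on the weight in a fixed ball.

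\begin{proof}[Proof of Theorem \ref{barrier}]
The condition is necessary by Theorem \ref{main}(iii). To prove that it is sufficient we may enlarge $r$ and $R$, so we take $r=R$.

Let $q_\lambda$ be the form of $H-\lambda\one_R-E[\lambda\one_R]$. If $\one_R\Psi=0$, then
$$
q_\lambda(\Psi)=q(\Psi)+\big(E-E[\lambda\one_R]\big)\|\Psi\|^2 .
$$
So for $\lambda>0$ the operator $H-\lambda\one_R$ has its lowest energy strictly below its threshold $\Sigma$. By Theorem \ref{main} it has a normalized ground state $\Phi_\lambda$.

Let $F_\infty$ be the radial function that equals $0$ for $|X|\le R$, equals $2(|X|-R)$ for $R\le|X|\le2R$, and equals $|X|$ beyond. Put $F=\min\{F_\infty,T\}$ and $t=\|\one_{2R}\Phi_\lambda\|^2$. By (\ref{hardy}), and by (\ref{ims}) for $q_\lambda$,
$$
c\,\big\||X|^{-1}F\Phi_\lambda\big\|^2\le q_\lambda(F\Phi_\lambda)=\big\||\nabla F|\Phi_\lambda\big\|^2\le4t+(1-t).
$$
Letting $T\to\infty$ we obtain $c(1-t)\le4t+(1-t)$, that is,
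\begin{equation}\label{weight}
\|\one_{2R}\Phi_\lambda\|^2\ge\frac{c-1}{c+3}.
\end{equation}
Since $q(\Phi_\lambda)\le\lambda$, condition (ii) of Theorem \ref{main} holds, and $H$ has a ground state.

The derivation of (\ref{weight}) also applies, with $\lambda=0$, to every normalized ground state of $H$. As $\one_{2R}P$ is compact, $P$ has finite rank.
\end{proof}

\begin{cl}[The binding condition is not necessary]
Let $N=1$, let $f$ and $g$ be arbitrary, and let $W_\lambda(x)=2(1+|x|^2)^{-1}-\lambda\one_1(x)$. For some $\lambda\ge0$, $H$ has a ground state although $E=E^0$.
\end{cl}

\begin{proof}
Since $H^0$ is translation invariant, moving a trial vector to infinity shows that $E\le E^0$ for every bounded potential that vanishes at infinity. As a function of $\lambda$, the energy $E$ is continuous and nonincreasing, equals $E^0$ at $\lambda=0$, and tends to $-\infty$. Take the largest $\lambda$ for which $E=E^0$. For this value $q\ge W_\lambda$, so (\ref{hardy}) holds with $R=2$ and $c=8/5$. Any further increase of $\lambda$ lowers the energy, so Theorem \ref{barrier} applies.
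\end{proof}

{\it Remark:} Theorem \ref{barrier} fails for $c=1$, as one sees from the threshold example for Schr\"odinger operators (cf.\ \cite{GG,HJL}). Take $N=1$ and $f=0$. Let $\psi>0$ be smooth and equal to $|x|^{-3/2}$ for $|x|\ge1$, and put $W=\Delta\psi/\psi$. Then $W=3/(4|x|^2)$ for $|x|\ge1$, and
$$
(\psi u,(p^2+W)\psi u)=\int\psi^2|\nabla u|^2 .
$$
Hence $E=0$, and Hardy's inequality gives (\ref{hardy}) with $c=1$. The choice $u=\theta_L$, $L\to\infty$, shows that $E[\lambda\one_1]<0$ for all $\lambda>0$. Yet there is no ground state, because $\psi\notin L^2$.

\medskip
The next result shows that the ground states covered by Theorem \ref{main} need not have any finite moment. The proof uses the duality between potentials and densities familiar from \cite{L}.

\begin{cl}[Arbitrarily slow decay]
Let $N=1$, let $f$ and $g$ be arbitrary, and let $F\ge0$ be a measurable function that tends to infinity as $|x|\to\infty$. There is a bounded potential for which $H$ has a ground state $\Phi$ with $\|F\Phi\|=\infty$.
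\end{cl}

\begin{proof}
Choose disjoint unit balls $B_1,B_2,\dots$ with $F\ge2^n$ on $B_n$. Let $E^1$ be the infimum of the form of $H^0$ over unit vectors supported in a unit ball, and fix $M>2(E^1-E^0)$. For $\lambda=(\lambda_n)\in[0,M]^{\mathbb N}$ put
$$
J(\lambda)=\inf{\rm spec}\Big(H^0-\sum_n\lambda_n\one_{B_n}\Big)+\sum_n2^{-n-1}\lambda_n .
$$
In the product topology $J$ is an infimum of continuous functions on a compact space, so it attains its maximum. Let $W=-\sum\lambda_n\one_{B_n}$ for a maximizer $\lambda$.

No $\lambda_n$ equals $M$, since that would give $J(\lambda)\le E^1-M/2<E^0=J(0)$. We may therefore increase $\lambda_n$ slightly, and maximality gives $E-E[t\one_{B_n}]\ge2^{-n-1}t$ for small $t>0$. By (\ref{slope}), $\|\one_{B_n}P\|^2\ge2^{-n-1}$ for all $n$. Thus $P\ne0$ and $FP$ is unbounded. By the closed graph theorem, $F\Phi\notin\HH$ for some $\Phi$ in the range of $P$.
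\end{proof}

\section{PROOF OF THEOREM \ref{converse}}\label{sec:nec}

Throughout this section $\HH=L^2(\R^3)\otimes\FF$, $m=0$, and $f$ is given by (\ref{standard}). Put $K=H^0-E^0\ge0$, and denote its form by $q_0$.

Let $P_f=d\Gamma(k)$ and $v=A(0)-P_f$. The operator $e^{ix\cdot P_f}H^0e^{-ix\cdot P_f}$ commutes with $p$. Its fibers
$$
H^0(p)=(p+v)^2+H_f
$$
are operators on $\FF$ with a common domain. We use two known facts, both valid for all $\alpha$ and $\Lambda$.

\begin{enumerate}
\item[(a)] The bottom of the spectrum of $H^0(0)$ is $E^0$ \cite{H3,Sp}, and it is an eigenvalue \cite{HS}.
\item[(b)] Realize $\FF$ as the Gaussian $L^2$ space in which the fields $A(x)$ are multiplication operators and $\Omega=1$. Let $\NN$ be the number operator, and call $\Psi$ \emph{positive} if $e^{i\pi\NN/2}\Psi$ is a nonnegative function. Then $e^{-tH}$ improves positivity for every bounded $W$ \cite{H2}, and so does $e^{-tH^0(0)}$ \cite{H3}. The translations $e^{-ix\cdot P_f}$ preserve positivity.
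\end{enumerate}
Inequalities between vectors refer to this notion of positivity.

Let $\Phi_0$ be the positive normalized ground state of $H^0(0)$, and define
$$
\Theta(x)=e^{-ix\cdot P_f}\Phi_0 .
$$
This function is positive and $\|\Theta(x)\|_\FF=1$ for all $x$, so it is not in $\HH$. It plays the role of the constant solution of Laplace's equation. For real $u\in C_c^\infty(\R^3)$, the formula $H^0(p)=H^0(0)+2p\cdot v+p^2$ gives
\begin{equation}\label{utheta}
K(u\Theta)=e^{-ix\cdot P_f}\big[(-\Delta u)\Phi_0-2i\nabla u\cdot v\Phi_0\big],\qquad q_0(u\Theta)=\|\nabla u\|^2 .
\end{equation}
We write $(\Theta,\Psi)=\int\langle\Theta(x),\Psi(x)\rangle_\FF\,dx$ whenever $\Psi$ is positive or the integral converges absolutely.

The proof follows a pattern from classical potential theory. In three dimensions a square integrable solution carries no flux to infinity, and for a positive solution this is incompatible with the transience of the free motion.

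\begin{lm}[No flux at infinity]\label{flux}
Let $U(x)\ge0$ be bounded, and let $\Psi$ be a positive vector in the domain of $K$. Assume that $\Psi'=(K+U)\Psi$ satisfies $e^{|x|}\Psi'\in\HH$. Then $(\Theta,U\Psi)=(\Theta,\Psi')$.
\end{lm}

\begin{proof}
We may assume that $\theta_L$ is radially nonincreasing, so that it increases to $1$ as $L\to\infty$. We have
\begin{equation}\label{pair}
(\theta_L\Theta,\Psi')=(\theta_L\Theta,U\Psi)+(K(\theta_L\Theta),\Psi).
\end{equation}
By (\ref{utheta}), $K(\theta_L\Theta)$ vanishes for $|x|<L/2$. So in the last term we may replace $\Psi$ by $F\Psi$, where $F=\bar\theta_{L/2}$. Identity (\ref{ims}) for $K+U$ gives
$$
q_0(F\Psi)\le\re(F^2\Psi,\Psi')+\big\||\nabla F|\Psi\big\|^2=O(L^{-2}),
$$
while $q_0(\theta_L\Theta)=O(L)$. By the Schwarz inequality for $q_0$, the last term in (\ref{pair}) is $O(L^{-1/2})$. Now let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
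Since $W$ vanishes at infinity, we have $E\le E^0\le\Sigma$. If $E<E^0$, a ground state exists by Theorem \ref{main}. Suppose then that $E=E^0$ and that $H$ has a ground state $\Phi$. By (b) and the Perron--Frobenius theorem, we may take $\Phi$ strictly positive almost everywhere. We shall derive a contradiction.

Put $V=W_++e^{-|x|}$ and $R_\eps=(K+V+\eps)^{-1}$ for $\eps>0$. These resolvents preserve positivity, and on positive vectors they increase as $\eps$ decreases. Since $V\in L^1\cap L^\infty$, the vector $V\Theta$ lies in $\HH$. Define
$$
\Theta_\eps=R_\eps V\Theta .
$$

{\bf Step 1.} We claim that $0\le\Theta_\eps\le\Theta$. Let $\Psi'$ be positive and have compact support in $x$. Lemma \ref{flux}, with $U=V+\eps$ and $\Psi=R_\eps\Psi'$, gives
$$
(\Theta_\eps,\Psi')=(\Theta,V\Psi)\le(\Theta,(V+\eps)\Psi)=(\Theta,\Psi').
$$
This proves the claim.

{\bf Step 2.} We claim that $\Theta_\eps$ increases to $\Theta$ almost everywhere as $\eps\downarrow0$. Put $\Psi'=e^{-|x|}\Phi$. The eigenvalue equation gives
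$$
(K+V+\eps)\Phi=(W_-+e^{-|x|}+\eps)\Phi\ge\Psi',
$$
so $0\le R_\eps\Psi'\le\Phi$. Hence $R_\eps\Psi'$ converges in norm to a positive vector $\Psi\in\HH$. Since $K+V$ is closed, $(K+V)\Psi=\Psi'$. Lemma \ref{flux} with $U=V$ now yields
$$
(\Theta,\Psi')=(V\Theta,\Psi)=\lim_{\eps\downarrow0}(V\Theta,R_\eps\Psi')=\lim_{\eps\downarrow0}(\Theta_\eps,\Psi').
$$
As $\Psi'$ is strictly positive and $\Theta_\eps\le\Theta$, the claim follows.

{\bf Step 3.} By the definition of $\Theta_\eps$ and Step 1,
$$
q_0(\Theta_\eps)\le(\Theta_\eps,V(\Theta-\Theta_\eps))\le(\Theta,V(\Theta-\Theta_\eps)).
$$
The right side tends to zero by Step 2 and dominated convergence, because $(\Theta,V\Theta)=\int V<\infty$.

Take $0\le u\in C_c^\infty(\R^3)$ with $u\ne0$. By Lemma \ref{return} in the Appendix,
$$
I=\int_0^\infty(u\Omega,e^{-TK}u\Omega)\,dT<\infty .
$$
Thus $\|(K+\delta)^{-1/2}u\Omega\|^2\le I$ for all $\delta>0$, and therefore
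$$
|(u\Omega,\Theta_\eps)|^2\le I\,q_0(\Theta_\eps)\to0 .
$$
But by Step 2, $(u\Omega,\Theta_\eps)$ tends to $\langle\Omega,\Phi_0\rangle\int u>0$. This is the desired contradiction.
\end{proof}

\appendix
\section{Appendix: THE FREE ELECTRON IS TRANSIENT}

We keep the setting of Section \ref{sec:nec}. The idea is that an upper bound on the second variation of the action forces the paths to spread. Betz and Spohn \cite{BS} used a bound of this kind, going back to Brascamp, Lieb and Lebowitz, to show that a particle coupled to a scalar field has a positive diffusion constant.

\begin{lm}[Return probability]\label{return}
For $0\le u\in C_c^\infty(\R^3)$ there is a constant $C$ such that
$$
(u\Omega,e^{-TK}u\Omega)\le CT^{-3/2}\qquad\text{for all }T\ge4 .
$$
\end{lm}

\begin{proof}
Let $b_t$ be Brownian motion in $\R^3$ with generator $\Delta$, started at $0$, and let ${\mathbb E}$ denote its expectation. After the field has been integrated out, the Feynman--Kac formula for this model \cite{H1,Sp} reads
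\begin{equation}\label{fk}
(u\Omega,e^{-TH^0}u\Omega)={\mathbb E}\Big[e^{-{\mathcal S}(b)}\int u(x)\,u(x+b_T)\,dx\Big].
\end{equation}
The action is
$$
{\mathcal S}(b)=\iint f(k)^2D(k,s)\,|J(k,s)|^2\,dk\,ds,\qquad D(k,s)=\frac{|k|}{2\pi(k^2+s^2)},
$$
where $J$ is the It\^o integral
$$
J(k,s)=\int_0^Te^{i(st+k\cdot b_t)}\,\Pi_k\,db_t
$$
and $\Pi_k$ projects onto the plane perpendicular to $k$. Define a measure on $\R^3$ by
$$
{\mathcal M}(B)={\mathbb E}\big[e^{-{\mathcal S}(b)};\,b_T\in B\big].
$$
Applying (\ref{fk}) to normalized functions that are more and more spread out, we get
\begin{equation}\label{total}
{\mathcal M}(\R^3)\le e^{-TE^0}.
\end{equation}

We now add a drift. For $|y|\le\frac12$ let $b^y_t=b_t+ty$, and put $\varrho(k,s)=\int_0^Te^{i(st+k\cdot b_t)}dt$. The current of $b^y$ at $(k,s)$ is $J+\varrho\,\Pi_ky$ evaluated at $(k,s+k\cdot y)$. Shifting $s$, we find that almost surely
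$$
{\mathcal S}(b^{\pm y})=\iint f^2D_\pm\,|J\pm\varrho\,\Pi_ky|^2\,dk\,ds,\qquad D_\pm=D(k,s\mp k\cdot y).
$$
Taylor's formula gives
$$
|D_\pm-D|\le C|y|D,\qquad|D_++D_--2D|\le C|y|^2D .
$$
Since $D\le1/(2\pi|k|)$ and $\int|\varrho|^2ds=2\pi T$, we also have
$$
\iint f^2D|\varrho|^2\,dk\,ds\le T\int\frac{f^2}{|k|}\,dk .
$$
When we add the two signs, the cross term between $J$ and $\varrho\,\Pi_ky$ carries the factor $D_+-D_-$, so it too is of second order in $y$. By the Schwarz inequality,
\begin{equation}\label{second}
{\mathcal S}(b^y)+{\mathcal S}(b^{-y})\le2{\mathcal S}(b)+C|y|^2\big({\mathcal S}(b)+T\big).
\end{equation}

The Cameron--Martin formula gives
$$
{\mathcal M}(B\pm Ty)={\mathbb E}\Big[\exp\Big(-{\mathcal S}(b^{\pm y})\mp\tfrac12y\cdot b_T-\tfrac14T|y|^2\Big);\,b_T\in B\Big].
$$
We average the two signs, use the convexity of the exponential and (\ref{second}), and keep only the paths with ${\mathcal S}(b)\le(E^0+1)T$. The remaining paths contribute at most $e^{-(E^0+1)T}$ to ${\mathcal M}(B)$. Hence
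$$
\tfrac12\big({\mathcal M}(B+Ty)+{\mathcal M}(B-Ty)\big)\ge e^{-CT|y|^2}\big({\mathcal M}(B)-e^{-(E^0+1)T}\big).
$$
For $T\ge4$ we may average this over $z=Ty$ in the ball $|z|\le\sqrt T$. Since $\int{\mathcal M}(B+z)\,dz=|B|\,{\mathcal M}(\R^3)$, (\ref{total}) yields
$$
e^{TE^0}{\mathcal M}(B)\le C|B|\,T^{-3/2}+e^{-T}.
$$
Finally, the $x$-integral in (\ref{fk}) is at most $\|u\|^2$, and it vanishes unless $b_T$ lies in the bounded set $B={\rm supp}\,u-{\rm supp}\,u$. This proves the lemma.
\end{proof}

\end{document}
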